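\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\renewcommand\labelenumi{(\roman{enumi})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kbar}{\bar{k}}
\newcommand{\Hc}{\widehat{H}}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}

\title{A short proof of the bounds for integral points on $y^2=x^3+f(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gillibert, Hallouin and Levin bounded the number of polynomial solutions of $y^2=x^3+f(t)$ through explicit $2$-descent and $3$-descent computations on two auxiliary curves. We replace both computations by one divisibility argument in the ring of polynomials, based on the parallelogram law for the canonical height. The resulting bounds are slightly smaller than the original ones.
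\end{abstract}


\section{Introduction}

Let $k$ be a field in which $6\neq 0$, and let $f\in k[t]$ be nonconstant. The equation
$$
y^2=x^3+f(t)
$$
defines an elliptic curve $E$ over $k(t)$. Its solutions in polynomials are the \emph{integral points} of $E$, and they form a set $E(k[t])$. The main theorem of Gillibert, Hallouin and Levin \cite[Theorem~1.1]{GHL23} bounds the size of this set. We give a short proof of their theorem, in the following slightly stronger form.

\begin{thm}
\label{thm:main}
Suppose that $f=f_1f_2^2f_3^3f_4^4f_5^5$, with $f_1,\dots,f_5\in k[t]$ separable and pairwise coprime, and $\deg f_1>0$. Write $d:=\deg f$, $d_i:=\deg f_i$ and $r:=\rk_\Z E(k(t))$, and let $\omega_i$ count the irreducible factors of $f_i$ in $k[t]$.
\begin{enumerate}
\item If $3\nmid d$ and $f=f_1f_2^2f_4^4$, then
$$
\#E(k[t])\leq 2^{\omega_2+\omega_4+2}(2^r-1)\leq 2^{\omega_2+\omega_4+2}\left(2^{2d_1+2d_2+2d_4-2}-1\right).
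$$
For $f=f_1$ this reads $\#E(k[t])\leq 2^{r+2}-4\leq 2^{2d}-4$.
\item If $2\nmid d$ and $f=f_1f_3^3f_5^5$, then, with $\zeta_3\in\kbar$ a primitive cube root of unity,
$$
\#E(k[t])\leq
\begin{cases}
2^{\omega_3}\left(3^{r+1}-3\right) & \text{if $\zeta_3\notin k$,}\\
2^{\omega_3}\left(3^{r/2+2}-9\right) & \text{if $\zeta_3\in k$.}
\end{cases}
$$
In both cases, $\#E(k[t])\leq 2^{\omega_3}(3^{d+1}-9)$.
\end{enumerate}
\end{thm}

In case (i), the bounds of \cite{GHL23} are $2^{r+1}(2^{\omega_2+\omega_4+1}+1)-2$, and $2^{r+2}-2\leq 2^{2d}-2$ for $f=f_1$. In case (ii), they are the three bounds above with the subtracted constants $3,9,9$ replaced by $1,3,3$. All of these follow from Theorem~\ref{thm:main}. The one remaining assertion of \cite[Theorem~1.1]{GHL23} replaces the exponent $r+1$ in the first bound by $2d_1+2d_2-1$. A term $2d_4$ is missing there: the assertion as printed fails for $f=t^4(2t+1)$ (Remark~\ref{rmq:d4}). The corrected one, which agrees with the rank bound in \cite[Corollary~4.3]{GHL23}, also follows from Theorem~\ref{thm:main}.

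The proof in \cite{GHL23} constructs descent maps into generalized Picard groups of the curves $x^3=-f(t)$ and $y^2=f(t)$. On each curve it computes an integral basis and pole orders, and then studies the coefficients of a square root or a cube root, treating points of small and large height separately. The same authors later extended the descent method to more general curves \cite{GHL25}, at the price of a bound for each descent class that grows exponentially with the degree.

Our proof uses no auxiliary curve, and it treats both cases and all heights at once. In case (i) the idea is as follows. If two integral points $P$ and $Q$ are congruent modulo $2$, write $P\pm Q=2R_\pm$. The polynomial $x(P)-x(Q)$ vanishes wherever $R_+$ or $R_-$ specializes to a point of order $2$. The parallelogram law counts these places, and there are too many of them unless the heights of $P$ and $Q$ differ by a factor of at least $3$. Case (ii) is the same argument with $\sqrt{-3}$ in place of $2$. Beyond the group law, the bounds in terms of $r$ use only the N\'eron--Tate and Lang--N\'eron theorems. The classical geometric rank bound then converts them into bounds in terms of degrees.

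We keep the outer plan of \cite[\S 6]{GHL23}, which is to sort the points by their coset and their common factor with $f$, and to combine a gap between heights with Davenport's inequality. The gap ratios $3$ and $2$ also appear there, for points of large height. What is new is the proof of the gap, in Section~\ref{sec:gap}. Deriving gaps from the quadratic nature of the height is an idea of Mumford \cite{Mum65}. Canonical heights were used to count integral points by Hindry and Silverman \cite{HS88} and, together with congruences, by Helfgott and Venkatesh \cite{HV06}. The results of Section~\ref{sec:heights} are known, and we include their short proofs. In particular, it is standard that the canonical height on an isotrivial curve is a degree; see \cite[\S 2]{Con20} for a use of this in counting integral points, and \cite[Theorem~3.1]{GHL23} for another formula for the height on $E$.


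\section{Heights}
\label{sec:heights}

From now on $f$ satisfies the hypotheses in the first sentence of Theorem~\ref{thm:main}, and $K:=\kbar(t)$. For $a\in\PP^1(\kbar)$ we denote by $v_a$ the order of vanishing at $a$. The degree of a nonzero rational function is its number of zeros on $\PP^1$, counted with multiplicity.

\subsection{The canonical height}

We quote three classical results.
\begin{itemize}
\item (N\'eron--Tate, \cite[Chap.~5]{Lan83}.) There is a quadratic form $\hat h$ on $E(K)$ such that $\hat h(P)-\frac12\deg x(P)$ is bounded.
\item (Lang--N\'eron, \cite[Chap.~6]{Lan83}.) The group of $K$-points of a nonconstant elliptic curve over $K$ is finitely generated.
\item (Geometric rank bound, \cite{Shi92}; see also \cite[\S 1.2]{GL22}.) Its rank is at most $\deg\mathfrak f-4$, where $\mathfrak f$ is the conductor. In characteristic other than $2$ and $3$, each bad place contributes at most $2$ to $\deg\mathfrak f$.
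\end{itemize}
Our curve has discriminant $-432f^2$. It has bad reduction at the roots of $f_1$, so it is nonconstant, and its bad places lie among $\infty$ and the roots of $f$. Hence
\begin{equation}
\label{eq:rank}
r\leq \rk_\Z E(K)\leq 2(d_1+\dots+d_5-1)\leq 2(d-1).
\end{equation}

\begin{lem}
\label{lem:local}
Let $(x,y)\in E(K)$, and let $a$ be a root of $f$ of multiplicity $e$. If $v_a(x)>0$, then $e=\min\{3v_a(x),2v_a(y)\}$. In particular, $e\in\{2,3,4\}$.
\end{lem}

\begin{proof}
Since $f=y^2-x^3$, the formula holds unless $3v_a(x)=2v_a(y)$. In that case the common value would be at least $6$, whereas $e\leq 5$.
\end{proof}

We put $\Hc(O):=0$ and, for $P=(x,y)\in E(K)$,
$$
\Hc(P):=\deg(x^3/f)=\deg(y^2/f).
$$

\begin{prop}
\label{prop:height}
The function $\Hc$ is a quadratic form on $E(K)$, and $\Hc(P)>0$ for $P\neq O$. In particular, $E(K)$ is torsion-free.
\end{prop}

\begin{proof}
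By Lemma~\ref{lem:local}, the function $u:=x^3/f$ has a pole at each root of $f_1$, so $\Hc(P)>0$. The duplication formula $x(2P)=x(x^3-8f)/(4y^2)$ gives
$$
\frac{x(2P)^3}{f}=\frac{u(u-8)^3}{64(u+1)^3},
$$
which has degree $4$ in $u$. Thus $\Hc(2P)=4\Hc(P)$. Since $|\Hc(P)-3\deg x|\leq d$, the function $\Hc-6\hat h$ is bounded. Doubling multiplies it by $4$, so it is zero.
\end{proof}

\subsection{Davenport's inequality}

For an integral point $P=(x,y)$, we put
$$
H(P):=\max\{3\deg x,2\deg y\},\qquad G_P:=\gcd(x^3,f),
$$
the gcd being monic. The largest of the numbers $3\deg x$, $2\deg y$ and $d$ occurs at least twice among them. Therefore
\begin{equation}
\label{eq:naive}
H(P)=\max\{3\deg x,d\}=\Hc(P)+\deg G_P.
\end{equation}

The upper bound below is due to Davenport \cite{Dav65} in characteristic $0$, and to Sch\"utt and Schweizer \cite{SS08} in positive characteristic. We prove it by the usual differentiation trick (compare \cite[Lemma~3.2]{Con20}).

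\begin{lem}
\label{lem:davenport}
Every integral point $P=(x,y)$ satisfies $d\leq H(P)<6d$.
\end{lem}

\begin{proof}
The lower bound is contained in \eqref{eq:naive}. From $f=y^2-x^3$ we get
$$
3fx'-f'x=y\,(3x'y-2xy').
$$
By Lemma~\ref{lem:local}, the left-hand side does not vanish at a root of $f_1$. It is thus a nonzero multiple of $y$, and $\deg y<d+\deg x$. If $H(P)>d$, then $\deg y=H(P)/2$ and $\deg x=H(P)/3$, so $H(P)<6d$.
\end{proof}


\section{The gap principle}
\label{sec:gap}

We now assume that we are in one of the two cases of Theorem~\ref{thm:main}, and we name the exponents and coordinates as follows.
\begin{center}
\begin{tabular}{c|cccc}
 & $m$ & $n$ & $w$ & $z$\\
\hline
case (i) & $3$ & $2$ & $x$ & $y$\\
case (ii) & $2$ & $3$ & $y$ & $x$
\end{tabular}
\end{center}
The equation of $E$ becomes $z^n=w^m\pm f$, and the hypothesis of either case says that
\begin{equation}
\label{eq:hyp}
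m\nmid v_a(f)\quad\text{if $a=\infty$ or $f(a)=0$.}
\end{equation}

Fix a primitive $n$th root of unity $\zeta\in\kbar$. Let $\rho$ be the automorphism $(w,z)\mapsto(w,\zeta z)$ of $E$, and let
$$
M:=(1-\rho)E(K).
$$
Thus $M=2E(K)$ in case (i), and $M=\sqrt{-3}\,E(K)$ in case (ii). We write $w_P,z_P$ for the coordinates of a point $P$.

\begin{prop}
\label{prop:gap}
The group $M$ contains no integral point. If $P$ and $Q$ are integral points with
$$
P-Q\in M,\qquad G_P=G_Q,\qquad w_P\neq w_Q,\qquad H(P)\geq H(Q),
$$
then $H(P)\geq mH(Q)$.
\end{prop}

The automorphism $\rho$ preserves $\Hc$ and satisfies $\sum_{i=0}^{n-1}\rho^i=0$. Consequently, for all $P,Q,R\in E(K)$,
\begin{equation}
\label{eq:par}
\sum_{i=0}^{n-1}\Hc(P-\rho^iQ)=n\bigl(\Hc(P)+\Hc(Q)\bigr),\qquad \Hc(R-\rho R)=(m+1)\Hc(R).
\end{equation}
Indeed, the cross terms cancel in the first formula. The second follows from the parallelogram law $\Hc(R-\rho R)=4\Hc(R)-\Hc(R+\rho R)$, since $R+\rho R$ is $O$ in case (i) and $-\rho^2R$ in case (ii).

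We shall reduce points modulo a nonconstant polynomial $A\in\kbar[t]$ coprime to $f$. Let $\OO_A$ be the principal ideal domain of rational functions with no pole at a root of $A$. The discriminant of $E$ is a unit of $\OO_A$, so reduction is a group homomorphism $E(K)=E(\OO_A)\to E(\OO_A/A\OO_A)$. Two points with affine coordinates in $\OO_A$ are congruent modulo $A$ exactly when their coordinates are, and no such point is congruent to $O$.

\begin{lem}[Key Lemma]
\label{lem:key}
For every nonzero $T\in M$ there is a nonconstant polynomial $A\in\kbar[t]$, coprime to $f$, such that
$$
T\equiv O\pmod A\qquad\text{and}\qquad \deg A=\frac{\Hc(T)}{n(m+1)}.
$$
\end{lem}

\begin{proof}
Write $T=R-\rho R$, and let $w,z$ be the coordinates of $R$. The function $z^n/f=w^m/f\pm1$ has degree $\Hc(R)>0$. If $a$ is one of its zeros, then $v_a(w^m/f)=0$, so $m\mid v_a(f)$. By \eqref{eq:hyp}, $a$ is finite and $f(a)\neq0$, and so this zero has order $nv_a(z)$. Let $A:=\prod_a(t-a)^{v_a(z)}$, the product being taken over these zeros. Then $A$ is coprime to $f$ and has degree $\Hc(R)/n$, which is the stated value by \eqref{eq:par}. Moreover $w\in\OO_A$ and $z\in A\OO_A$. Hence $R\equiv\rho R\pmod A$, that is, $T\equiv O\pmod A$.
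\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
An integral point is never congruent to $O$, so the first assertion follows from Lemma~\ref{lem:key}.

For the second, the points $P-\rho^iQ=(P-Q)+(1-\rho^i)Q$, for $0\leq i<n$, lie in $M$. They are nonzero because $w_P\neq w_Q$. Let $A_i$ be the polynomials given by Lemma~\ref{lem:key}. Since $P\equiv\rho^iQ\pmod{A_i}$, we have
\begin{equation}
\label{eq:Ai}
A_i\mid w_P-w_Q\qquad\text{and}\qquad A_i\mid z_P-\zeta^iz_Q.
\end{equation}
Put $A:=\prod_iA_i$ and $G:=G_P=G_Q$. We claim that
\begin{equation}
\label{eq:div}
A^{m+1}G^2\quad\text{divides}\quad(w_P-w_Q)^{m+1}.
\end{equation}
As $A$ and $G$ are coprime, we may check this separately at their roots.

Let $a$ be a root of $A$. If only one $A_i$ vanishes at $a$, then $v_a(w_P-w_Q)\geq v_a(A)$ by \eqref{eq:Ai}. If at least two do, then \eqref{eq:Ai} gives $z_Q(a)=0$. Since $f(a)\neq0$, we then have $w_P(a)=w_Q(a)\neq0$, and so
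$$
v_a(w_P-w_Q)=v_a(w_P^m-w_Q^m)=v_a(z_P^n-z_Q^n)=\sum_iv_a(z_P-\zeta^iz_Q)\geq v_a(A).
$$

Let $a$ be a root of $G$, and put $e:=v_a(f)\geq v_a(G)$. By Lemma~\ref{lem:local}, both $w_P$ and $w_Q$ vanish at $a$ to order at least $\lceil e/m\rceil$. By the same lemma and \eqref{eq:hyp}, the pair $(m,e)$ is $(3,2)$, $(3,4)$ or $(2,3)$. In each case $(m+1)\lceil e/m\rceil=2e$. This proves \eqref{eq:div}.

Finally, Lemma~\ref{lem:key} and \eqref{eq:par} give $(m+1)\deg A=\Hc(P)+\Hc(Q)$. By \eqref{eq:naive}, the polynomial $A^{m+1}G^2$ therefore has degree $H(P)+H(Q)$. Taking degrees in \eqref{eq:div}, we obtain
$$
H(P)+H(Q)\leq(m+1)\deg(w_P-w_Q)\leq\frac{m+1}{m}H(P),
$$
that is, $H(P)\geq mH(Q)$.
\end{proof}


\section{Proof of Theorem~\ref{thm:main}}

Let $q$ be the order of the image of $E(k(t))$ in $E(K)/M$, and let $\omega:=\omega_2+\omega_3+\omega_4$. Sort the points $P\in E(k[t])$ by their class modulo $M$ and by $G_P$. The class is nonzero by Proposition~\ref{prop:gap}. By Lemma~\ref{lem:local}, $G_P$ is a product of irreducible factors of $f_2f_3f_4$ in $k[t]$, each taken with its full multiplicity in $f$. We thus obtain at most $2^\omega(q-1)$ subsets.

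On each subset, $w$ takes at most $n$ values. Otherwise, order $n+1$ points with distinct values of $w$ by increasing height. The first has $H\geq d$, so by Proposition~\ref{prop:gap} the last has $H\geq m^nd\geq 8d$, contrary to Lemma~\ref{lem:davenport}. Since $w$ determines $z$ up to the group $\mu_n(k)$ of $n$th roots of unity in $k$, we conclude that
\begin{equation}
\label{eq:count}
\#E(k[t])\leq n\cdot\#\mu_n(k)\cdot2^\omega(q-1).
\end{equation}

It remains to bound $q$. The group $E(k(t))$ is free of rank $r$, and $nE(K)\subset M$ because $n=\sum_i(1-\rho^i)$. Hence $q\leq n^r$. With \eqref{eq:count} and \eqref{eq:rank}, this proves (i), and also the first bound in (ii).

In case (ii), $\rho$ makes $E(K)$ a finitely generated torsion-free, hence free, module over $\Z[\rho]\simeq\Z[e^{2\pi i/3}]$. The ideal $(1-\rho)$ has index $3$ in this ring, so \eqref{eq:rank} gives $q\leq\#(E(K)/M)\leq3^{d-1}$. If $\zeta_3\in k$, then $E(k(t))$ is a submodule, free of rank $r/2$, and $q\leq3^{r/2}$. Substituting these two estimates in \eqref{eq:count} gives the remaining bounds. \qed

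\begin{rmq}
\label{rmq:d4}
The correction mentioned in the introduction is necessary. Take $k=\mathbb{C}$ and $f=t^4(2t+1)$, so that $d=5$, $d_1=d_4=\omega_4=1$ and $d_2=\omega_2=0$. The quantity $2^{2d_1+2d_2-1}(2^{\omega_2+\omega_4+1}+1)-2$ printed in \cite[Theorem~1.1~(i)]{GHL23} equals $8$. However, $E$ contains the points
$$
(t^2,\;t^3+t^2)\qquad\text{and}\qquad\left(-\frac{t^2+8t+4}{3},\;\frac{(t+1)(t^2-16t-8)}{3\sqrt{-3}}\right),
$$
and their images under the six automorphisms $(x,y)\mapsto(\zeta_3^jx,\pm y)$ are $12$ distinct integral points.
\end{rmq}


\begin{thebibliography}{GHL25}

\bibitem[Con20]{Con20}
Ricardo Concei\c{c}\~ao, \emph{On integral points on isotrivial elliptic curves over function fields}, \texttt{arXiv:2003.05589}, 2020.

\bibitem[Dav65]{Dav65}
Harold Davenport, \emph{On $f^3(t)-g^2(t)$}, Norske Vid. Selsk. Forh. (Trondheim) \textbf{38} (1965), 86--87.

\bibitem[GHL23]{GHL23}
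Jean Gillibert, Emmanuel Hallouin, and Aaron Levin, \emph{Integral points on elliptic curves with $j$-invariant $0$ over $k(t)$}, \texttt{arXiv:2306.11353}, 2023 (version dated January 2024).

\bibitem[GHL25]{GHL25}
Jean Gillibert, Emmanuel Hallouin, and Aaron Levin, \emph{Counting rational points on elliptic and hyperelliptic curves over function fields}, \texttt{arXiv:2510.13292}, 2025.

\bibitem[GL22]{GL22}
Jean Gillibert and Aaron Levin, \emph{Descent on elliptic surfaces and arithmetic bounds for the Mordell--Weil rank}, Algebra Number Theory \textbf{16} (2022), no.~2, 311--333.

\bibitem[HS88]{HS88}
Marc Hindry and Joseph~H. Silverman, \emph{The canonical height and integral points on elliptic curves}, Invent. Math. \textbf{93} (1988), no.~2, 419--450.

\bibitem[HV06]{HV06}
Harald~A. Helfgott and Akshay Venkatesh, \emph{Integral points on elliptic curves and $3$-torsion in class groups}, J. Amer. Math. Soc. \textbf{19} (2006), no.~3, 527--550.

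\bibitem[Lan83]{Lan83}
Serge Lang, \emph{Fundamentals of Diophantine geometry}, Springer, New York, 1983.

\bibitem[Mum65]{Mum65}
David Mumford, \emph{A remark on Mordell's conjecture}, Amer. J. Math. \textbf{87} (1965), 1007--1016.

\bibitem[Shi92]{Shi92}
Tetsuji Shioda, \emph{Some remarks on elliptic curves over function fields}, Ast\'erisque \textbf{209} (1992), 99--114.

\bibitem[SS08]{SS08}
Matthias Sch\"utt and Andreas Schweizer, \emph{On Davenport--Stothers inequalities and elliptic surfaces in positive characteristic}, Q. J. Math. \textbf{59} (2008), no.~4, 499--522.

\end{thebibliography}

\end{document}
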